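\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}

\begin{document}
\title{Darkened stars and radiating naked singularities to all orders in the dilaton field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze Maxwell waves coupled to the dilaton of the Janis-Newman-Winicour metric, with no expansion in the dilaton strength. For a star with an absorbing surface, we derive an exact sum rule for the attenuation of each multipole and the leading high-frequency correction to the total luminosity. The darkening is quadratic in the coupling and decreases as the inverse square of the frequency, which corrects an earlier first-order, frequency-independent estimate. For a point charge falling into a reflecting singularity, we obtain the high-frequency spectrum explicitly, uniformly over a growing range of multipoles. The total radiated energy is infinite, however weak the dilaton is.
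\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
A scalar partner of the graviton, such as the dilaton of string theory, is tightly constrained where gravity is weak, but much less so near compact objects. Since the dilaton multiplies the Maxwell Lagrangian, light that leaves such an object crosses an inhomogeneous medium and may carry an imprint of it. The simplest setting for this question is the solution of Fisher and of Janis, Newman and Winicour (JNW)~\cite{jnw}. It describes the exterior of a star with scalar charge or, if continued inwards, a naked singularity.

Electromagnetic (EM) waves on this background were studied by Casadio, Fabi and Harms~\cite{cfh} to first order in an effective coupling $\tilde x$. They estimated that a star of radius $r_e$ and gravitational radius $r_h$ is darkened by a fraction of order $\tilde x\,r_h/r_e$, which depends on the emitted energy but not on the frequency. They also computed numerically the dipole radiation of a falling charge. Later work on waves in the JNW metric has dealt with scalar stability~\cite{sadhu}, scalar radiation from circular orbits~\cite{dey} and gravitational echoes~\cite{echoes}. The dilaton is known to split the two EM parities around charged black holes~\cite{pacilio}. Poddar and Dighe~\cite{poddar} showed that, in geometrical optics, a scalar profile around a star rescales the wave amplitude but conserves the flux. To our knowledge, neither problem of Ref.~\cite{cfh} has been treated beyond first order, or with all multipoles included. We shall do both here.

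For the star, our main result is the darkening law~(\ref{dark}). It gives the leading loss of luminosity at high frequency $\omega$, summed over all multipoles and both polarizations, for any dilaton strength and any radius outside the photon sphere. When the dilaton is weak and $r_e\gg r_h$, the fractional loss is $1.47\,\tilde x^2r_h^2/(\omega^2r_e^4)$. It is therefore of second order, independent of the intensity and strongly dependent on the frequency. The whole frequency range is constrained by the sum rule~(\ref{sum}), according to which every mode is darkened on average by the same amount.

For the falling charge, the expansion in $\tilde x$ misses a qualitative effect. In Schwarzschild the energy radiated to infinity is finite~\cite{ruffini,brito}, while the divergent Coulomb energy of the charge goes through the horizon~\cite{brito}. The JNW singularity is instead reached in a finite time and has no horizon to absorb that energy. We show that each multipole acquires a power-law tail, Eq.~(\ref{Jres}), and that the total spectrum is unbounded at high frequency, Eq.~(\ref{div}). Reflection of the field of a plunging source is the familiar origin of echoes~\cite{mark}, but we are not aware of earlier results on its ultraviolet behaviour at a singularity.

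The exact wave equations are derived in Section~\ref{background}. They are applied to stars in Section~\ref{stars} and to the falling charge in Section~\ref{free}. The scope of the results is discussed in Section~\ref{conc}.

We set $G=c=1$, and also $r_h=1$ wherever $r_h$ is not displayed. The letters $C$ and $c$ stand for positive constants which do not depend on the frequency or on the multipole.

\section{JNW solution and wave equations}
\label{background}
We write the background as
\be
ds^2=f^\gamma\left(dt^2-dy^2-R^2\,d\Omega^2\right)\ ,\qquad
\Phi=-\sqrt{1-\gamma^2}\,\ln f\ ,
\label{metric}
\ee
where $0<\gamma<1$ and
\be
f=1-\frac{r_h}{r}\ ,\qquad y=\int_{r_h}^r f^{-\gamma}\,dr\ ,\qquad R^2=r^2f^{1-2\gamma}\ .
\ee
The singularity lies at $y=0$. The Maxwell Lagrangian is multiplied by
\be
\varepsilon=e^{-q\Phi}=f^s\ ,\qquad s=q\,\sqrt{1-\gamma^2}\ ,\qquad q\ge0\ .
\ee
In the notation of Ref.~\cite{cfh}, $\gamma=1-2x^2$ and $\tilde x=q\,x$, so that $s\simeq2\tilde x$ for small $x$. There is no background EM field, hence linear EM waves decouple from the perturbations of the metric and dilaton.

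With a prime denoting $\partial_y$ and $L=l(l+1)$, we have $f'=f^\gamma(1-f)^2$ and define
\be
V=\frac{L}{R^2}=L\,f^{2\gamma-1}(1-f)^2\ ,\qquad
W=\frac{\varepsilon'}{2\,\varepsilon}=\frac s2\,f^{\gamma-1}(1-f)^2\ .
\label{VW}
\ee
Note that $V'<0$ for $r>(\gamma+1/2)\,r_h$, which is the radius of the photon sphere when $\gamma>1/2$.

By conformal invariance, the field equations can be written in the spatial metric $dy^2+R^2d\Omega^2$ as
\be
\partial_t(\varepsilon\vec E)=\nabla\times(\varepsilon\vec B)-4\pi\vec j\ ,\qquad
\nabla\cdot(\varepsilon\vec E)=4\pi j^0\ ,\qquad
\partial_t\vec B=-\nabla\times\vec E\ ,\qquad
\nabla\cdot\vec B=0\ ,
\label{max}
\ee
and the energy flux is $\varepsilon\,\vec E\times\vec B/4\pi$. Suppose a charge $Q$ moves inwards along the axis $\theta=0$ and crosses $y$ at the time $T(y)$. For an electric multipole with $l\ge1$ and $Y=Y_l^0$, the first two equations are solved by the orthonormal components
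\be
E^y=\frac{Q_l}{\varepsilon R^2}\left[w+\Theta(t-T)\right]Y\ ,\qquad
E^\theta=\frac{Q_l\,w'}{L\,\varepsilon R}\,\partial_\theta Y\ ,\qquad
B^\phi=-\frac{Q_l\,\partial_tw}{L\,\varepsilon R}\,\partial_\theta Y\ ,
\ee
where $\Theta$ is the step function and $Q_l^2=4\pi(2l+1)Q^2$. Faraday's law then becomes
\be
\partial_t^2w-\varepsilon\left(\varepsilon^{-1}w'\right)'+V\,w=-V\,\Theta(t-T)\ ,
\label{master}
\ee
and the outward power is
\be
\frac{dE_l}{dt}=-Q^2\,\frac{2l+1}{L}\,\frac{w'\,\partial_tw}{\varepsilon}\ .
\label{power}
\ee

Free waves are obtained by dropping the step function, and the other azimuthal numbers by rotation. Magnetic multipoles follow from the duality $(\vec E,\vec B,\varepsilon)\to(\varepsilon\vec B,-\varepsilon\vec E,1/\varepsilon)$. Let $\sigma=-1$ label electric and $\sigma=+1$ magnetic multipoles, and take the time dependence $e^{-i\omega t}$. Then $\psi=\varepsilon^{\sigma/2}w$ satisfies
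\be
\psi''+\left(\omega^2-U\right)\psi=0\ ,\qquad U=V+v_\sigma\ ,\qquad v_\sigma=W^2+\sigma\,W'\ .
\label{schr}
\ee
The outgoing and ingoing amplitudes are
\be
u_\pm=\frac12\left(\psi\pm\frac{\psi'-\sigma W\psi}{i\,\omega}\right)\ ,
\ee
and obey
\be
u_\pm'=\pm i\,\omega\,u_\pm+\sigma\,W\,u_\mp\pm\frac{V}{2i\,\omega}\,(u_++u_-)\ .
\label{upm}
\ee
Apart from metric and angular factors, $u_+$ and $u_-$ are $\sqrt\varepsilon$ times the Newman-Penrose scalars $\phi_2$ and $\phi_0$. For real $\omega$, the power is proportional to the constant $|u_+|^2-|u_-|^2$.

\section{Dilatonic stars}
\label{stars}
We now cut the background at $r=r_e>r_h$ and label the values at this surface by the subscript $e$.

\subsection{Transmissivity}
As in Ref.~\cite{cfh}, the emission is specified by the outgoing amplitude at $r_e$. We take the surface to inject a given $u_+$ and to absorb any $u_-$ that comes back. This is the Silver-M\"uller condition; a similar model was used for scalar waves in Ref.~\cite{nambu}.

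Let $\psi$ be the solution of Eq.~(\ref{schr}) which behaves as $e^{i\omega y}$ at infinity, so that ${\rm Im}(\psi^*\psi')=\omega$. The fraction of the injected power that escapes is
\be
\TT_l^\sigma=\frac{1}{|u_+(y_e)|^2}=\GG(Z_\sigma)\ ,\qquad
\GG(Z)=\frac{4\,\omega\,{\rm Im}\,Z}{|Z+i\,\omega|^2}\ ,\qquad
Z_\sigma=\left.\frac{\psi'}{\psi}\right|_e-\sigma\,W_e\ .
\label{T}
\ee
If all modes are fed with the same spectral power, the luminosity per unit frequency is that power times
\be
N(\omega)=\sum_{\sigma=\pm1}\,\sum_{l\ge1}\,(2l+1)\,\TT_l^\sigma(\omega)\ .
\ee
We isolate the back-scattering on the dilaton by comparing with $\TT_l^0$, $Z_0$ and $N_0$, the same quantities for $q=0$ in the same metric.

Two properties are immediate. The transmissivity does not depend on the intensity, because the equations are linear. Moreover, $s\to-s$ exchanges the two polarizations. Thus $N$ is even in $s$, and unpolarized light shows no first-order effect at any frequency.

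The ratio $|\phi_2(r_e)/\phi_2(\infty)|^2$ examined in Ref.~\cite{cfh} does contain a first-order factor, namely $1/\varepsilon_e\simeq1+2\tilde x\,r_h/r_e$. This has the size of the effect reported there. However, it is the amplitude rescaling noted in Ref.~\cite{poddar}, and it cancels against the factor $\varepsilon$ in the energy flux.

\subsection{Sum rule}
An exact measure of the darkening can be obtained by adapting the trace formula of Zakharov and Faddeev~\cite{zf}, which was applied to black hole greybody factors in Ref.~\cite{lenzi}.

The function $\alpha(\omega)=e^{-i\omega y_e}u_+(y_e)$ is analytic for ${\rm Im}\,\omega>0$ and continuous up to the real axis, except at $\omega=0$. From Eq.~(\ref{upm}),
\be
\left[e^{2y\,{\rm Im}\,\omega}\left(|u_+|^2-|u_-|^2\right)\right]'
=-e^{2y\,{\rm Im}\,\omega}\left(4\,|u_-|^2+V\,\frac{|\psi|^2}{|\omega|^2}\right){\rm Im}\,\omega\le0\ .
\ee
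The square bracket tends to one at infinity, so that $|\alpha|\ge1$. Hence $h=\ln|\alpha|$ is harmonic and non-negative in the upper half plane, and has the Herglotz representation
\be
h(i\eta)=h_1\,\eta+\frac{h_0}{\eta}+\frac1\pi\int_{-\infty}^{\infty}\frac{\eta\,h(\omega)\,d\omega}{\omega^2+\eta^2}\ ,\qquad h_0,\,h_1\ge0\ .
\label{herg}
\ee
For $\omega=i\eta$, the function $M=e^{\eta y}\psi$ solves the Volterra equation
\be
M(y)=1+\int_y^\infty\frac{1-e^{-2\eta(\bar y-y)}}{2\,\eta}\,U(\bar y)\,M(\bar y)\,d\bar y\ .
\ee
The kernel is at most $\min(\bar y,1/2\eta)$ and $U=O(y^{-2})$. Gronwall's inequality then bounds $M$ and $M'$ by a power of $1/\eta$ as $\eta\to0$, which gives $h_0=0$. For $\eta\to\infty$, one iteration yields
\be
\alpha(i\eta)=1+\frac{1}{2\eta}\left(\int_{y_e}^\infty U\,dy+\sigma\,W_e\right)+O(\eta^{-2})
=1+\frac{1}{2\eta}\int_{y_e}^\infty\left(V+W^2\right)dy+O(\eta^{-2})\ ,
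\ee
and therefore $h_1=0$. On the real axis, $h=-\frac12\ln\TT_l^\sigma$ is even. Upon multiplying Eq.~(\ref{herg}) by $\eta$ and using monotone convergence, we find
\be
-\int_0^\infty\ln\TT_l^\sigma\,d\omega=\frac\pi2\int_{y_e}^\infty\left(V+W^2\right)dy\ .
\ee
Subtracting the case $q=0$ finally gives
\be
\int_0^\infty\ln\frac{\TT_l^0}{\TT_l^\sigma}\,d\omega
=\frac{\pi\,s^2}{8\,r_h}\int_{f_e}^1f^{\gamma-2}\,(1-f)^2\,df\ .
\label{sum}
\ee
This holds for all $r_e>r_h$, $\gamma$ and $q$. The right hand side is positive for $q>0$ and is the same for every multipole and polarization. For small $x$ and $r_e\gg r_h$, it reduces to $\pi\,\tilde x^2r_h^2/6\,r_e^3$.

\subsection{Darkened stars}
We next assume $r_e>\max(1,\gamma+1/2)\,r_h$ and compute $N-N_0$ for $\omega\to\infty$. Of order $\omega^2$ modes contribute and the result is of order one, so that the estimates must be uniform in $l$. We set $\lambda=V_e/\omega^2$, fix a small $\delta>0$ and consider three ranges in turn. We also write
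\be
Z_\sigma=Z_0+\Delta_\sigma-\sigma\,W_e\ ,
\label{Zs}
\ee
where $\Delta_\sigma$ is the change of $\psi'/\psi$ at $y_e$ due to $v_\sigma$. In the closed upper half plane, the derivatives of order $j$ of $\GG$ with respect to ${\rm Re}\,Z$ and ${\rm Im}\,Z$ are $O(\omega^{-j})$.

\emph{Propagating modes}, $\lambda\le1-\delta$. Here $k=\sqrt{\omega^2-V}\ge\omega\sqrt\delta$ for all $y\ge y_e$. The Liouville-Green expansion~\cite{olver} is then uniform in $l$ and reads
\be
\frac{\psi'}{\psi}=i\,k-\frac{k'}{2k}+\frac{i}{2k}\left[\left(\frac{k'}{2k}\right)^2-\left(\frac{k'}{2k}\right)'-v_\sigma\right]+O(\omega^{-2})\ .
\ee
Thus $Z_0=ik_e+O(1)$ and $\Delta_\sigma=-i\,v_\sigma(y_e)/2k_e+O(\omega^{-2})$. We expand $\GG$ to second order about $Z_0$ and average over $\sigma$, which removes the terms linear in $\sigma$. With $\mu=k_e/\omega=\sqrt{1-\lambda}$, the result is
\be
\frac{\TT_l^++\TT_l^-}{2}-\TT_l^0
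&=&-\frac{W_e^2}{2\,k_e}\,\frac{4\,\omega\,(\omega-k_e)}{(\omega+k_e)^3}-W_e^2\,\frac{4\,\omega\,k_e}{(\omega+k_e)^4}+O(\omega^{-3})
\nonumber\\
&=&-\frac{2\,W_e^2}{\omega^2}\,\frac{1+\mu^2}{\mu\,(1+\mu)^4}+O(\omega^{-3})\ ,
\label{prop}
\ee
while $\TT_l^0=4\mu/(1+\mu)^2+O(\omega^{-1})$.

\emph{Grazing modes}, $|\lambda-1|\le\delta$. We interpolate with $U_\tau=V+\tau v_\sigma$, where $0\le\tau\le1$, and set $P=1-U_\tau/\omega^2$. For large $\omega$, $P$ is increasing on a fixed half line which contains $y_e$ in its interior, and has one simple zero there. Let $\xi$ vanish at that zero and satisfy $\xi\,\xi'^2=P$ with $\xi'>0$. Olver's turning point theorem (Ref.~\cite{olver}, Chapter 11, Theorem 3.1) gives, up to normalization,
\be
\psi=\left(\frac\xi P\right)^{1/4}\Ac(z)\left[1+O(\omega^{-1})\right]\ ,\qquad
\Ac(z)={\rm Bi}(-z)+i\,{\rm Ai}(-z)\ ,\qquad z=\omega^{2/3}\xi\ .
\ee
The corresponding formula for the derivative of $(P/\xi)^{1/4}\psi$ has the same relative error. The errors are uniform in $y\ge y_e$, $\lambda$ and $\tau$, since $P$ ranges over a compact family of smooth functions of $f$ with $P-1=O(y^{-2})$.

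For real $z$, $|\Ac|^2$ is comparable to $(1+|z|)^{-1/2}$, multiplied by $\exp(4|z|^{3/2}/3)$ when $z<0$. One also has $|(\Ac'/\Ac)^2+z|\le C(1+|z|)^{-1/2}$. With $\tilde k=\omega|P|^{1/2}+\omega^{2/3}$, these facts imply that $S=\psi'^2+\omega^2P\psi^2$ obeys
\be
|S(y)|\le C\,\omega^2\,\frac{|\psi(y)|^2}{\tilde k(y)}\le C\,\omega^2\,\frac{|\psi_e|^2}{\tilde k_e}\ ,\qquad y\ge y_e\ .
\label{Sb}
\ee
Differentiating the wave equation with respect to $\tau$, and using $S'=-U_\tau'\psi^2$, we obtain
\be
\partial_\tau\left.\frac{\psi'}{\psi}\right|_e=-\frac{1}{\psi_e^2}\int_{y_e}^\infty v_\sigma\,\psi^2\,dy
=\frac{1}{\psi_e^2}\int_{y_e}^\infty\frac{v_\sigma}{U_\tau'}\,S'\,dy\ .
\ee
By Eq.~(\ref{VW}), both $v_\sigma$ and $U_\tau'/L$ are $(1-f)^3$ times a smooth function on $[f_e,1]$, and the second of these functions does not vanish for large $L$. The ratio $v_\sigma/U_\tau'$ and its total variation are thus $O(1/L)=O(\omega^{-2})$. An integration by parts and Eq.~(\ref{Sb}) give $|\Delta_\sigma|\le C/\tilde k_e$.

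The term $\sigma W_e$ in Eq.~(\ref{Zs}) again drops out of the average at first order, and
\be
\left|\frac{\TT_l^++\TT_l^-}{2}-\TT_l^0\right|\le\frac{C}{\omega\left(\omega\,|1-\lambda|^{1/2}+\omega^{2/3}\right)}\ .
\ee
The grazing modes therefore contribute at most $C(\sqrt\delta+\omega^{-2/3})$ to $|N-N_0|$, with $C$ independent of $\delta$.

\emph{Tunnelling modes}, $\lambda\ge1+\delta$. Let $\chi$ solve Eq.~(\ref{schr}) with $\chi_e=1$ and $\chi_e'=\sigma W_e-i\omega$. Its Wronskian with $\psi$ shows that its ingoing amplitude at infinity has squared modulus $1/\TT_l^\sigma$. By flux conservation, its outgoing amplitude is smaller.

For large $l$ we have $U'<0$, so that $|\chi'|^2+(\omega^2-U)|\chi|^2$ increases with $y$. At the turning point this gives $|\chi'|^2\le4\,\omega^2/\TT_l^\sigma$. Before that point, $|\chi|''\ge(U-\omega^2)|\chi|\ge0$, and $U-\omega^2\ge c\,l^2$ on an interval of fixed length adjacent to $y_e$. Since $|\chi|'=\sigma W_e$ at the surface, $|\chi|'$ exceeds $c\,l\,e^{c\,l}$ at the turning point. Hence
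\be
\TT_l^\sigma\le C\,e^{-c\,l}\ ,
\label{tun}
\ee
and likewise for $\TT_l^0$. These modes do not contribute in the limit.

We can now let $\omega\to\infty$ and then $\delta\to0$. The sum of Eq.~(\ref{prop}) with weight $2l+1$ is a Riemann sum for the measure $\omega^2R_e^2\,2\mu\,d\mu$, and
\be
\lim_{\omega\to\infty}(N-N_0)=-8\,W_e^2R_e^2\int_0^1\frac{1+\mu^2}{(1+\mu)^4}\,d\mu
=-\frac{2\,s^2\,r_h^2}{3\,r_e\,(r_e-r_h)}\ ,
\ee
since the integral equals $1/3$. In the same way,
\be
\lim_{\omega\to\infty}\frac{N_0}{\omega^2R_e^2}=16\int_0^1\frac{\mu^2\,d\mu}{(1+\mu)^2}=8\,(3-4\ln2)\ .
\ee
The darkening law is therefore
\be
\frac{N}{N_0}=1-\frac{W_e^2}{3\,(3-4\ln2)\,\omega^2}+o(\omega^{-2})\ ,\qquad
W_e=\frac{q\,\sqrt{1-\gamma^2}\;r_h}{2\,r_e^2}\left(1-\frac{r_h}{r_e}\right)^{\gamma-1}\ .
\label{dark}
\ee
No expansion in $q$, $1-\gamma$ or $r_h/r_e$ has been made. For small $x$ and $r_e\gg r_h$ one has $W_e\simeq\tilde x\,r_h/r_e^2$, which gives the value quoted in the Introduction.

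By Eq.~(\ref{tun}), $N$ and $N_0$ are bounded on bounded intervals of frequency. We may thus integrate against a Planck spectrum of redshifted temperature $T_\star$ by dominated convergence. With $\hbar=k_B=1$, the bolometric luminosity of a hot star is multiplied by
\be
1-\frac{5\,W_e^2}{6\,\pi^2\,(3-4\ln2)\,T_\star^2}+o(T_\star^{-2})\ .
\ee

The numerical coefficient depends on the surface model, but the absence of a frequency-independent loss is more general. A surface with a real impedance $\zeta>0$ amounts to replacing $\omega$ by $\zeta^{\pm1}\omega$ in $\GG$ and in $\chi_e'$. The bounds $|Z_\sigma-Z_0|\le C$ and~(\ref{tun}) are unchanged, so that $N/N_0=1+O(1/\omega)$.

\section{Freely falling source}
\label{free}
We now keep the whole space $y>0$ and let the charge follow a radial geodesic from infinity, with energy $\EE\ge1$ per unit mass. If it reaches the singularity at $t=0$, then
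\be
T'=-\left(1-\frac{f^\gamma}{\EE^2}\right)^{-1/2}\ ,\qquad
T=-y-\frac{f}{2\,\EE^2}\left[1+O(f^\gamma)\right]\quad{\rm for}\ f\to0\ .
\label{traj}
\ee
It will be convenient to define
\be
\beta=\gamma-\frac s2\ ,\qquad\kappa=\frac{s}{1-\gamma}\ ,\qquad\nu=\frac{1+\kappa}{2}\ ,\qquad n=\frac{\gamma}{1-\gamma}\ .
\ee
Note that $\beta<1$ and $n>\gamma$.

\subsection{Green's function}
Only the electric multipoles, $\sigma=-1$, are excited. Near the singularity,
\be
y=\frac{f^{1-\gamma}}{1-\gamma}\left[1+O(f)\right]\ ,\qquad
U=\frac{\nu^2-1/4}{y^2}+O\!\left(L\,y^{n-1}\right)\ ,
\label{near}
\ee
and the solutions of Eq.~(\ref{schr}) behave as $y^{1/2\pm\nu}$. For $\kappa\ge1$, that is $q^2\ge(1-\gamma)/(1+\gamma)$, only the upper sign is square integrable. The wave operator is then essentially self-adjoint and there is no boundary condition to choose~\cite{wald}. This covers any fixed $q>0$ sufficiently close to the Schwarzschild limit. For $\kappa<1$ we also select $y^{1/2+\nu}$, which is the Friedrichs extension. In both cases the singularity reflects what reaches it, and the source in Eq.~(\ref{master}) is static for $t>0$.

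Let $\varphi$ be this regular solution, real, positive near $y=0$ and normalized so that $\varphi\sim\sin(\omega y+{\rm const})$ at infinity. For $\omega\ne0$, the Fourier transform of $\varepsilon^{-1/2}w$ satisfies
\be
\left(-\partial_y^2+U-\omega^2\right)\hat\psi=-\frac{i}{\omega}\,V\,\varepsilon^{-1/2}\,e^{i\omega T}\ .
\ee
The retarded Green's function is $\varphi(y_<)\,\psi(y_>)/\omega$ up to a phase, where $\psi$ is the outgoing solution. Since $V\varepsilon^{-1/2}dy=L\,f^{\beta-1}df$, the outgoing amplitude has modulus $L|J|/\omega^2$, with
\be
J=\int_0^1f^{\beta-1}\,\varphi\,e^{i\omega T}\,df\ .
\label{J}
\ee
The integral converges absolutely. Eq.~(\ref{power}) and Parseval's identity then give the exact spectrum
\be
\frac{dE_l}{d\omega}=\frac{Q^2\,(2l+1)\,L}{\pi\,(\omega r_h)^2}\,|J|^2\ ,\qquad\omega>0\ .
\label{spec}
\ee
For $\gamma=1$ and $s=0$ this has the form of Eq.~(42) of Ref.~\cite{brito}.

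We shall evaluate $J$ for $\omega\to\infty$, uniformly over all the multipoles for which
\be
K\equiv\frac{(2\,\EE^2)^\gamma\,L}{2\,\gamma\,(\omega r_h)^{1+\gamma}}\le K_0\ ,
\label{K}
\ee
where $K_0$ is arbitrary but fixed. Constants may depend on $K_0$.

\subsection{Regular modes}
Fix a large number $X$. For $\omega y\le X$, Eq.~(\ref{schr}) is a perturbation of Bessel's equation. By Eq.~(\ref{near}), the norm of the corresponding Volterra kernel is of order
\be
L\int_0^{X/\omega}y^n\,dy=O(\omega^{\gamma-n})\to0\ .
\ee
The regular solution and its derivative are thus approximated by a multiple of $j(\omega y)$ and its derivative, where
\be
j(z)=\sqrt{\frac{\pi z}{2}}\,J_\nu(z)=\sin\left(z-\frac{\pi\kappa}{4}\right)+O(z^{-1})\ .
\ee

For $\omega y\ge X$, we have $V/\omega^2=O(\omega^{\gamma-1}+\omega^{\gamma-n})$, and $V$ has at most one extremum. Further, $|v_-|\le C/y^2$ and $|v_-'|\le C/y^3$. Hence $U/\omega^2$ and its total variation are $O(X^{-2})+o(1)$. With $k=\sqrt{\omega^2-U}$, we introduce Pr\"ufer variables by $\varphi=\varrho\,\sqrt{\omega/k}\,\sin\vartheta$ and $\varphi'=\varrho\,\sqrt{\omega k}\,\cos\vartheta$. They obey
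\be
\vartheta'=k+\frac{k'}{2k}\,\sin2\vartheta\ ,\qquad\frac{\varrho'}{\varrho}=-\frac{k'}{2k}\,\cos2\vartheta\ ,
\ee
so that $\ln\varrho$ and $\vartheta-\int k\,dy$ change only by $O(X^{-2})+o(1)$ on the way to infinity. The phase is evaluated with $\int_0^yV\,dy=L\,f^\gamma/\gamma$ and $\int_{X/\omega}^\infty|v_-|\,dy\le C\omega/X$.

Since $X$ is arbitrary, we obtain three properties. First,
\be
|\varphi|\le C\,\min\left[1,(\omega y)^{1+\kappa/2}\right]\ ,\qquad|\varphi'|\le C\,\omega
\label{bound}
\ee
for all $y>0$. Second, $\varphi\to j(z)$ at fixed $z=\omega y$. Third, for $\omega y\ge X$ and $\omega f$ bounded,
\be
\varphi=\sin\left(\omega y-\frac{\pi\kappa}{4}-\frac{L\,f^\gamma}{2\,\gamma\,\omega}\right)+O(X^{-1})+o(1)\ .
\label{phase}
\ee

\subsection{High-frequency spectrum}
We first bound the part $J_>$ of the integral~(\ref{J}) which comes from $f\ge f_0\ge1/\omega$. This is done by subtracting the field that moves with the charge. Define
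\be
m=\frac{f^{\beta-1}f'}{D}\ ,\qquad
D=\omega^2\left(T'^2-1\right)+V=\frac{\omega^2\,T'^2f^\gamma}{\EE^2}+V\ ,
\ee
so that
\be
\left(-\partial_y^2+U-\omega^2\right)\left(m\,e^{i\omega T}\right)
=\left(f^{\beta-1}f'+v_-\,m-2i\omega\,T'm'-i\omega\,T''m-m''\right)e^{i\omega T}\ .
\label{ident}
\ee
Both terms of $D$ are positive, hence $m\le\EE^2f^{\beta-1}(1-f)^2/(\omega T')^2$. For the same reason, $|m'|\le Cm/y$ and $|m''|\le Cm/y^2$ uniformly in $L$. We also have $|T''|\le C|T'|/y$, and $\omega y\ge1$ in this region.

We multiply Eq.~(\ref{ident}) by $\varphi$ and integrate from $f_0$ outwards. The left hand side reduces to a boundary term at $f_0$. Using Eq.~(\ref{bound}) and $(1-f)^2dy/y\le C\,df/f$, we find
\be
|J_>|\le\frac C\omega\left(f_0^{\beta-1}+\int_{f_0}^1f^{\beta-2}\,df\right)\le\frac{C}{\omega}\,f_0^{\beta-1}\ .
\label{outer}
\ee
There are now three cases.

For $\beta>0$, we set $f=2\EE^2\xi/\omega$ and split the integral at $\xi=\Xi$. The outer part is $O(\omega^{-\beta}\,\Xi^{\beta-1})$. At fixed $\xi>0$, one has $\omega y=c\,\omega^\gamma\xi^{1-\gamma}+o(1)\to\infty$ and $\omega T=-\omega y-\xi+o(1)$. Eq.~(\ref{phase}) then gives
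\be
\varphi\,e^{i\omega T}=\frac{e^{-i\pi\kappa/4}}{2i}\,e^{-i(\xi+K\xi^\gamma)}
-\frac{e^{i\pi\kappa/4}}{2i}\,e^{-2i\omega y}\,e^{-i(\xi-K\xi^\gamma)}+o(1)\ .
\label{two}
\ee
The second term drops out of the integral by the Riemann-Lebesgue lemma, and the remainder by dominated convergence. On letting $\Xi\to\infty$, we are left with
\be
F(K)=\int_0^\infty\xi^{\beta-1}\,e^{-i(\xi+K\xi^\gamma)}\,d\xi
=e^{-i\pi\beta/2}\int_0^\infty\eta^{\beta-1}\exp\left(-\eta-K\,e^{i\pi(1-\gamma)/2}\,\eta^\gamma\right)d\eta\ ,
\ee
which is an integral of Fax\'en's type~\cite{olver}. The second form shows that
\be
|F(0)|=\Gamma(\beta)\ ,\qquad|F(K)|\sim\frac{\Gamma(\beta/\gamma)}{\gamma\,K^{\beta/\gamma}}\quad{\rm for}\ K\to\infty\ .
\label{Fas}
\ee

For $\beta=0$, the regions $\omega f\ge1$ and $\omega y\le X$ give bounded contributions, by Eqs.~(\ref{outer}) and~(\ref{bound}). Between them, $\int df/f=n\ln\omega+O(1)$ and Eq.~(\ref{two}) holds up to $O(X^{-1})$. The terms $\xi$ and $K\xi^\gamma$ in the phases change the integral by $O(1)$, and the term with $e^{-2i\omega y}$ also integrates to $O(1)$. Since $X$ is arbitrary, $2|J|\sim n\ln\omega$.

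For $\beta<0$, we put $b=\beta/(1-\gamma)=n-\kappa/2$ and use the variable $z=\omega y$. At fixed $z$, $\omega T\to-z$. By Eq.~(\ref{bound}) and dominated convergence,
\be
\omega^b\,J\to(1-\gamma)^{b-1}\int_0^\infty z^{b-1}\,j(z)\,e^{-iz}\,dz\ .
\ee
The integral is a boundary value of the hypergeometric Laplace transform of $z^{b-1/2}J_\nu(z)$~\cite{watson}. Gauss's summation formula gives its modulus as $\Gamma(1+n)\,\Gamma(-b)/[2^{b+1}\Gamma(1+\kappa-n)]$.

Altogether, uniformly in the range~(\ref{K}),
\be
2\,|J|=\left\{
\begin{array}{ll}
\left(2\,\EE^2/\omega r_h\right)^\beta\left[\,|F(K)|+o(1)\right]&\quad s<2\gamma\\[2ex]
n\,\ln(\omega r_h)\left[1+o(1)\right]&\quad s=2\gamma\\[2ex]
\displaystyle{\frac{(1-\gamma)^{b-1}\,\Gamma(1+n)\,\Gamma(-b)}{\Gamma(1+\kappa-n)\,(2\,\omega r_h)^b}}\left[1+o(1)\right]&\quad s>2\gamma\ .
\end{array}\right.
\label{Jres}
\ee
For a fixed multipole $K\to0$. In the first case, which includes the weak dilaton,
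\be
\frac{dE_l}{d\omega}\sim\frac{Q^2\,(2l+1)\,L}{4\,\pi}\,\frac{\Gamma(\beta)^2\,(2\,\EE^2)^{2\beta}}{(\omega r_h)^{2+2\gamma-s}}\ .
\ee
This power law replaces the exponential decay seen in Schwarzschild~\cite{brito}. In the third case the spectrum scales as $\omega^{-2-2b}$. The high-frequency energy of a single multipole is therefore finite if and only if $b>-1/2$, that is
\be
q^2<\frac{1+\gamma}{1-\gamma}\ .
\ee

\subsection{Total energy}
All the terms in $dE/d\omega=\sum_ldE_l/d\omega$ are non-negative, so that the modes~(\ref{K}) provide a lower bound. Their sum with weight $(2l+1)L$ is a Riemann sum for the measure $L\,dL$. For $s<2\gamma$, Eqs.~(\ref{spec}) and~(\ref{Jres}) give
\be
\sum_{K\le K_0}\frac{dE_l}{d\omega}=\frac{\gamma^2\,Q^2}{\pi}\left(\frac{\omega r_h}{2\,\EE^2}\right)^s\left[\int_0^{K_0}K\,|F(K)|^2\,dK+o(1)\right]\ .
\label{part}
\ee
By Eq.~(\ref{Fas}), the integrand behaves as $K^{-1+s/\gamma}$ for large $K$, and the integral grows without bound with $K_0$. For $s\ge2\gamma$, Eq.~(\ref{Jres}) shows that $\omega^\beta|J|\to\infty$ uniformly, so that the same sum divided by $\omega^s$ already diverges at fixed $K_0$. We conclude that, for every $0<\gamma<1$, $q\ge0$ and $\EE\ge1$,
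\be
\lim_{\omega\to\infty}\,(\omega r_h)^{-s}\,\frac{dE}{d\omega}=+\infty\ .
\label{div}
\ee
In particular, the total radiated energy is infinite. This is true even for $q=0$, when the dilaton acts only through the metric.

The Schwarzschild limit suggests where this energy comes from. If one formally sets $\gamma=1$ and $s=0$, then $|F|=1/(1+K)$, and Eq.~(\ref{spec}) integrates to $Q^2\EE/2r_h$ for each large $l$. A constant energy per multipole is characteristic of the Coulomb field, which a black hole would absorb~\cite{brito}.

A large emission persists for a small but finite source. Let the charge be spread axisymmetrically, with one sign, over a thin cap $\theta\le\theta_0$ whose elements fall together. Each amplitude is then multiplied by the average of $P_l(\cos\theta)$ over the charge. Since $P_l(\cos\theta)\ge1-L\theta^2/4$, this average is at least $1/2$ for $L\theta_0^2\le2$. The modes with $K\le1$ meet this condition up to $\omega\sim\theta_0^{-2/(1+\gamma)}$, and radiate at least $c\,Q^2\omega^s$ per unit frequency once $\omega$ is large. Hence, for small $\theta_0$,
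\be
E\ge c\,\frac{Q^2}{r_h}\,\theta_0^{-2(1+s)/(1+\gamma)}\ .
\ee
The exponent is larger than one in magnitude, so that $E$ grows faster than the Coulomb scale $Q^2/r_h\theta_0$.

\section{Conclusions}
\label{conc}
We have treated the Maxwell-dilaton equations on the JNW background for arbitrary dilaton strength, keeping both polarizations and the angular momentum barrier.

For a star, the dilaton does reduce the luminosity, as proposed in Ref.~\cite{cfh}, but according to a different law. The first-order change of the field amplitude carries no loss of energy. The true loss is given by Eq.~(\ref{dark}) at high frequency and is fixed on average by Eq.~(\ref{sum}). Since it is suppressed by $(\omega r_e)^{-2}$, it cannot appreciably affect distances inferred from optical or X-ray luminosities. We have not shown that $N<N_0$ at every intermediate frequency.

For a falling charge, the limit of vanishing dilaton is singular. The spectrum of each multipole has a power-law tail and the sum over multipoles is unbounded, so that the dipole alone does not represent the emitted energy. We have obtained a lower bound on the growth of the total spectrum, not its exact rate, and we have not examined the secondary peak reported in Ref.~\cite{cfh}.

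These results assume a fixed background, geodesic motion and a reflecting singularity. Within those assumptions the divergence is exact. It means that radiation reaction, the size of the source or the response of the geometry must become important in the last stage of the fall, however small the charge and the dilaton field are.

\end{document}
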